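\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\E}{\mathbb{E}}

\title{Bundling without an Endowment Effect:\\ Breaking the Logarithmic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{competitive bundling equilibrium} (CBE) is a Walrasian equilibrium of a market whose items have been packed into indivisible bundles. Ezra, Feldman and Friedler showed that bundling supports an optimal allocation if consumers exhibit an endowment effect that doubles the value of what they own. We ask how much welfare bundling can support with no such bias.

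Let $\mu$ be the smaller of the number of consumers and the number of items. Dobzinski, Feldman, Talgam-Cohen and Weinstein proved an approximation ratio of $\tilde O(\sqrt\mu)$, which to our knowledge is still the best published bound even for submodular valuations. They also proved a ratio of $O(\log\mu)$ for budget-additive valuations, and a lower bound of $\Omega(\log\mu)$ for subadditive valuations. We go below this logarithmic barrier.
\begin{itemize}[leftmargin=.2in]
\item Every market with XOS valuations, and hence every submodular market, has a CBE whose welfare is within a factor $O(\sqrt{\log\mu}\,\log\log\mu)$ of optimal.
\item Every market with budget-additive valuations has a CBE with a constant fraction of the optimal welfare.
\end{itemize}
These equilibria are exact and deterministic: all items are sold and every consumer receives a favorite collection of bundles. Both guarantees hold against the optimal fractional allocation, and under every endowment effect, however weak.
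\end{abstract}

\section{Introduction}

A seller owns a set $M$ of $m$ indivisible items and faces $n$ consumers. Consumer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$, and her utility is her value minus her payment. The seller would like to post prices at which everything is sold, every consumer gets what she most wants, and the total value is high.

With item prices, such an outcome is a Walrasian equilibrium. It maximizes welfare whenever it exists, but its existence is guaranteed essentially only for gross substitutes valuations \citep{KC82,GS99}. It can fail even when each consumer is additive up to a budget.

\paragraph{Bundling.}
A natural remedy lets the seller partition the items into bundles before pricing them. A Walrasian equilibrium over the bundles is a \emph{competitive bundling equilibrium} (CBE) \citep{FL14,DFTW15}. One always exists, since the seller can sell $M$ as a single bundle. The question is how much welfare the best one achieves.

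\citet{FGL16} showed that half of the optimal welfare is achievable if bundles may remain unsold, and asked what happens when the market must clear. \citet{DFTW15} gave a ratio of $\tilde O(\sqrt\mu)$, where $\mu=\min\{m,n\}$. They asked whether submodular valuations allow a better ratio, and whether their $O(\log\mu)$ bound for budget-additive valuations is tight.

\paragraph{The endowment effect.}
\citet{EFF19}, following \citet{BDO18}, avoid this difficulty by assuming that consumers overvalue what they own. If owning a bundle at least doubles its value, every optimal allocation is supported by bundle prices. For weaker effects this conclusion can fail, already for XOS valuations. This leaves open how much of the guarantee is due to bundling and how much to the bias.

\paragraph{The logarithmic barrier.}
Suppose that consumer $i=2,\dots,m$ values every nonempty set at $1/i$. The optimal welfare is about $\ln m$. If $k$ of these consumers buy bundles, they all pay the same price, which is at most $1/k$. So no argument that bounds welfare by revenue can give a ratio of $o(\log\mu)$, even for unit-demand consumers.

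Now add a consumer who values $M$ at $2+2\varepsilon$ and every other nonempty set at $1+\varepsilon$. She is subadditive, and in every CBE she buys everything \citep{DFTW15}. A logarithmic loss is therefore unavoidable for subadditive valuations. We show that it is avoidable for XOS valuations.

\subsection{Existence of Equilibria and Welfare Approximation}

Our main result is the following.

\medskip\noindent
\textbf{Theorem 1.} [Theorem~\ref{thm:xos}] \emph{Every market with XOS consumers has a CBE whose welfare is an $O(\sqrt{\log\mu}\,\log\log\mu)$-approximation to the optimal fractional welfare.}
\medskip

This improves the bound of $\tilde O(\sqrt\mu)$ for submodular and XOS markets by more than an exponential. It also separates these classes from subadditive valuations by an unbounded factor. For budget-additive valuations we determine the ratio up to a constant.

\medskip\noindent
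\textbf{Theorem 2.} [Theorem~\ref{thm:ba}] \emph{Every market with budget-additive consumers has a CBE whose welfare is an $O(1)$-approximation to the optimal fractional welfare.}
\medskip

In the framework of \citet{EFF19}, a consumer endowed with $X$ values a set $Y$ at $v(Y)+g^X(X\cap Y)$, where $g^X(Z)\le g^X(X)$ for all $Z\subseteq X$. The added term is largest at her own set, so a CBE remains an equilibrium under the endowed valuations. Theorems 1 and 2 therefore hold for every endowment effect.

\subsection{Our Techniques}

\noindent\textbf{Revenue or spare supply.}
We first show that the best CBE has welfare at least a constant fraction of the revenue of any stable outcome, even one that leaves items unsold. By linear programming duality, halving the supply of every item then costs little welfare unless a good CBE exists. Consequently, if every CBE loses a factor $\alpha$, consumers who account for a constant fraction of the optimum can each be given $2^{\Omega(\alpha)}$ disjoint sets of nearly full value. We call these sets \emph{copies}. The remaining task is to keep copies cheap while selling everything.

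\medskip\noindent\textbf{Budget-additive markets.}
We run an ascending process on the copies and add the unsold ones to a large bundle. We arrange that every consumer who wants a copy already reaches her budget on the large bundle, so the addition does not affect her.

\medskip\noindent\textbf{XOS markets.}
An XOS consumer may react to any addition to any bundle. We therefore keep everything sold at all times, and only raise prices and merge bundles. The copies are mixed at random, so that any moderately large family of bundles contains a copy for almost every consumer. While many cheap bundles survive, utilities are high. When they are about to run out, either their prices have risen substantially, or we can regroup them and sell them to consumers of higher value. In both cases the revenue grows by a constant fraction of the welfare at one scale of values. Thus each scale is eventually collected, as utility or as revenue.

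The copies suffice for roughly $\alpha$ of the $O(\log\mu)$ scales. Balancing $1/\alpha$ against $\alpha/\log\mu$ gives the square root. The factor $\log\log\mu$ is the cost of preventing one consumer from buying all the cheap bundles at once.

\subsection{Summary and Open Problems}

Bundling alone supports a constant fraction of the optimal welfare in budget-additive markets, and a $(\log\mu)^{-1/2-o(1)}$ fraction in XOS markets.

\paragraph{Open problems.}
We do not obtain a constant for submodular or XOS valuations, and we know of no super-constant lower bound for either class. Our results concern existence. We make no claim about running time, and the constants, which we have not optimized, are very large.

\section{Comparison to Related Work}

The closest work is that of \citet{DFTW15}, whose bounds are stated above. They also give a tight $\Theta(\log\mu)$ bound for identical items and a lower bound of $5/4$ for budget-additive valuations. \citet{FL14} obtain a ratio of $2$ for \emph{uniform} budget-additive valuations, where all consumers interested in an item agree on its value. Theorem 2 removes the uniformity assumption at the cost of a larger constant.

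Other approaches weaken one of the equilibrium conditions. Conditional equilibria \citep{FKL12} do not let consumers discard items. Endowment equilibria \citep{BDO18,EFF19} make discarding costly. Combinatorial Walrasian equilibria \citep{FGL16} need not clear the market.

We use several known tools. Lemma~\ref{lem:ascend} is a step-by-step form of the ascending process of \citet{FGL16}. Lemma~\ref{lem:known} is due to \citet{DFTW15}. Lemma~\ref{lem:round} is standard XOS rounding; see \citet{DNS05} and \citet{Feige09}. The idea of comparing configuration LPs at different supply levels appears in the work of \citet{DKL20} on posted prices. We also use equilibrium prices for assignment markets \citep{SS71}.

\section{Preliminaries: Valuations, Equilibria and States}

\paragraph{Valuation types.}
The following classes are listed in increasing order of generality.
\begin{itemize}[itemsep=0pt]
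\item Budget-additive: $v(T)=\min\{b,a(T)\}$, where $a$ is additive and non-negative.
\item Submodular: $v(S)+v(T)\ge v(S\cup T)+v(S\cap T)$ for all $S,T$.
\item XOS: $v$ is a maximum of non-negative additive functions. Thus every set $T$ has \emph{supporting prices}: an additive $a\ge0$ with $a(T)=v(T)$ and $a(S)\le v(S)$ for all $S$.
\item Subadditive: $v(S)+v(T)\ge v(S\cup T)$ for all $S,T$.
\end{itemize}

\paragraph{The configuration LP.}
For $0<\delta\le1$, let $f(\delta)$ be the maximum of $\sum_{i,T}x_{i,T}v_i(T)$ over $x\ge0$ such that $\sum_Tx_{i,T}\le1$ for every consumer $i$ and $\sum_{i,T\ni e}x_{i,T}\le\delta$ for every item $e$. The optimal fractional welfare is $\OPT=f(1)$, which we assume is positive. The function $f$ is non-decreasing and $f(\delta)\ge\delta\,\OPT$. By duality,
\begin{equation}\label{eq:dual}
f(\delta)=\min\Big\{\sum_ic_i+\delta\,q(M)\ :\ v_i(T)\le c_i+q(T)\ \text{ for all }i,T\Big\},
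\end{equation}
where $c_i\ge0$ and $q$ is additive and non-negative.

\paragraph{Equilibria.}
Fix disjoint bundles of items with non-negative prices. For a collection $T$ of bundles, $p(T)$ is its total price and $v_i(T)$ is the value of its union. The \emph{utility} of consumer $i$ is $u_i=\max_T\,(v_i(T)-p(T))\ge0$. She \emph{demands} the collections that attain this maximum.

\begin{definition}
A CBE is a partition of $M$ into priced bundles, together with an allocation of all the bundles in which every consumer receives a collection that she demands.
\end{definition}

Let $\EQ$ be the largest welfare of a CBE. Selling $M$ as one bundle shows that
\begin{equation}\label{eq:grand}
\EQ\ \ge\ \max_iv_i(M)\ \ge\ \OPT/\mu .
\end{equation}

\begin{definition}
A \emph{state} consists of disjoint priced bundles, some of which are assigned to distinct consumers, called \emph{holders}. Every holder must demand the collection consisting of her bundle alone. The \emph{revenue} is the total price of the held bundles. A state is
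\begin{itemize}[itemsep=0pt]
\item \emph{fully held} if every bundle has a holder;
\item \emph{complete} if it is fully held and its bundles cover $M$;
\item \emph{settled} if every non-holder has utility zero.
\end{itemize}
\end{definition}

The welfare of a settled state is its revenue plus $\sum_iu_i$. A complete settled state is a CBE. We allow empty bundles; an empty bundle with a holder has price zero and can be discarded.

We often use the following observation. A holder continues to demand her bundle when other bundles are deleted, made more expensive, or merged at their total price.

\section{From Revenue to Market Clearance}\label{sec:revenue}

In this section valuations are subadditive. We prove the following tool.

\begin{proposition}\label{prop:revenue}
The revenue of every state is at most $C_0\cdot\EQ$, where $C_0=10^5$.
\end{proposition}

\subsection{The ascending process}

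We change states by two kinds of steps.
\begin{itemize}
\item An \emph{$\eta$-raise} increases the prices of held bundles by non-negative amounts that total at most $\eta$. The same bundles are held afterwards, possibly by different consumers.
\item In a \emph{purchase}, a non-holder takes a nonempty collection that she demands. It is merged into one bundle at its total price, and its previous holders become non-holders.
\end{itemize}
Neither step lowers the revenue, and both preserve completeness. An initial bundle is \emph{sold} once it is part of a held bundle. Until then its contents and price do not change.

\begin{lemma}[after \citealp{FGL16}]\label{lem:ascend}
For arbitrary monotone valuations and every $\eta>0$, every state leads to a settled state by finitely many $\eta$-raises and purchases.
\end{lemma}

The proof is in Appendix~\ref{app:proofs}. We call such a sequence of steps the \emph{ascending process}.

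\begin{lemma}[\citealp{DFTW15}]\label{lem:known}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The revenue of a complete state is at most $\EQ$.
\item Let $Y_1,\dots,Y_k$ be disjoint, and suppose that at least $k$ consumers value $Y_j$ above $t_j\ge0$, for each $j$. Then $\EQ\ge\sum_jt_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), run the ascending process. For (b), add the remaining items to $Y_1$, price $Y_j$ at $t_j$, and run the process. If a bundle stayed unsold, $k$ consumers would have positive utility while at most $k-1$ bundles are held. Hence the final state is complete.
\end{proof}

\subsection{Selling the leftover items}

Suppose that we offer the leftover items of a state as one bundle. The highest bidder may take it and abandon her own bundle. The next lemma shows that one suitable outsider can absorb the abandoned bundle.

\begin{lemma}\label{lem:absorb}
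Consider a fully held state with revenue $R$ and all prices at most $x$. Let $a$ be a non-holder, let $Y$ be disjoint from the bundles, and let $t\ge0$. If every holder values $Y$ at most $t$, and $v_a(Y)\ge u_a+x+2t$, then $\EQ\ge R$.
\end{lemma}
\begin{proof}
We may assume that there is a holder. Let $S$ consist of the items outside $Y$ and the bundles. For each consumer define
\[
\pi_i=\max_T\big(v_i(S\cup T)-p(T)\big)-u_i\ \ge 0,
\]
where $T$ and $u_i$ refer to the given state. Let $j$ maximize $\pi_j$ among the holders. If we add $S$ at price $\pi_j$, all holders still demand their bundles. By subadditivity this remains true if we also add $Y$ at price $t$. By Lemma~\ref{lem:known}(a), it suffices to reach a complete state from here without lowering any price.

Suppose that $\pi_a\ge\pi_j+t$. Merge $S$ and $Y$. Some collection containing $S\cup Y$ gives $a$ utility at least $u_a$, so she demands such a collection. Her purchase makes the state complete.

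Otherwise, let $j$ give up her bundle and purchase a collection $\{S\}\cup T$ that attains $\pi_j$. If her old bundle is not in $T$, merge it with $Y$. Now only the bundle $G$ containing $Y$ has no holder, and it costs at most $x+t$. Alone, it gives $a$ utility at least $u_a+t$. Every collection without $G$ gives her at most $\max\{u_a,\ u_a+\pi_a-\pi_j\}\le u_a+t$. So she demands a collection containing $G$, and her purchase makes the state complete.
\end{proof}

\begin{lemma}\label{lem:tiers}
Consider a fully held state with revenue at least $R>0$ and all prices at most $x$. Let $H$ be a set of non-holders with sets $Y_a$ $(a\in H)$ that are disjoint from each other and from the bundles. Put $t_a=v_a(Y_a)-u_a$. If every $t_a\ge1.1x$ and $\sum_{a\in H}t_a\ge R$, then $\EQ\ge R/44$.
\end{lemma}
\begin{proof}
Fix $a\in H$ and delete the bundles whose holders value $Y_a$ above $t_a/22$. Note that $x+2t_a/22\le t_a$. If revenue at least $R/2$ remains, Lemma~\ref{lem:absorb} gives $\EQ\ge R/2$.

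Otherwise, every $Y_a$ is valued above $t_a/22$ by at least $k=\lceil R/(2x)\rceil$ consumers. Choose $\min\{k,|H|\}$ members of $H$. Their $t_a$ sum to at least $R/2$, and Lemma~\ref{lem:known}(b) applies.
\end{proof}

Lemma~\ref{lem:tiers} needs a gap between two tiers. The next lemma, proved in Appendix~\ref{app:proofs}, handles nearly equal prices.

\begin{lemma}\label{lem:narrow}
If a fully held state has $k$ bundles, all priced in $[x,1.1x]$, then $\EQ\ge kx/10^4$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:revenue}]
Delete the bundles that have no holder, and let $R$ be the revenue. We may assume $R\ge12\,\EQ$, so every price is at most $R/12$ by \eqref{eq:grand}. Sort the bundles by price and split them into a top, a middle and a bottom part, each of total price at least $R/4$. Let $x$ be the lowest price in the middle part.

If every top price is at least $1.1x$, apply Lemma~\ref{lem:tiers} to the bottom part, with the top holders and their bundles as $H$ and $Y_a$. Here $t_a\ge p(Y_a)$, so $\EQ\ge R/176$. Otherwise all middle prices lie in $[x,1.1x]$, and Lemma~\ref{lem:narrow} gives $\EQ\ge R/44000$.
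\end{proof}

\begin{corollary}\label{cor:scale}
If $k$ distinct consumers can be given disjoint sets, each of value at least $x>0$, then $kx\le4C_0\,\EQ$.
\end{corollary}
\begin{proof}
Price the sets at $x/2$ and run the ascending process. The owner of each unsold set ends up a holder, and there are no more holders than sold sets. So at least $k/2$ sets are sold, and the revenue is at least $kx/4$.
\end{proof}

\section{Spare Copies}\label{sec:copies}

From now on valuations are XOS. We show that a market with no good CBE has a large spare supply.

\begin{proposition}\label{prop:copies}
There is an absolute integer constant $C_1\ge17$ with the following property. Let $\ell\ge C_1$ be an integer with $\OPT\ge C_1\ell\cdot\EQ$. Then there are numbers $c_i,d_i\ge0$, an additive $q\ge0$, and pairwise disjoint sets $Y_{i,r}$ $(i\in[n],\ r\in[2^\ell])$ such that, with $Z=\sum_ic_i$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
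\item $v_i(T)\le c_i+q(T)$ for all $i$ and $T$;
\item $v_i(Y_{i,r})\ge c_i-d_i$ for all $i$ and $r$;
\item $2^{-12}\OPT\le Z\le\OPT$, \ $\sum_id_i\le10^{-13}Z$, \ and \ $\sum_{i,r}q(Y_{i,r})\le2^{-\ell}\OPT$.
\end{enumerate}
\end{proposition}

We call the sets $Y_{i,r}$ the \emph{copies} of consumer $i$. The proof uses two lemmas.

\begin{lemma}\label{lem:round}
For $0<\delta\le 1$ and an integer $K\ge1$, there are random pairwise disjoint sets $Y_{i,r}$ $(i\in[n],\ r\in[K])$ such that, for every additive $q\ge0$,
\[
\E\Big[\frac1K\sum_{i,r}v_i(Y_{i,r})\Big]\ge(1-K\delta)f(\delta)
\qquad\text{and}\qquad
\E\Big[\frac1K\sum_{i,r}q(Y_{i,r})\Big]\le\delta\,q(M).
\]
\end{lemma}
\begin{proof}
Let $x$ attain $f(\delta)$. Independently for each $(i,r)$, draw the set $T$ with probability $x_{i,T}$, and the empty set with the remaining probability. Remove every item that is drawn more than once. Conditioned on one draw, each of its items survives with probability at least $1-K\delta$. Supporting prices for that draw give the first inequality. The second holds because each item is used with probability at most $K\delta$.
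\end{proof}

\begin{lemma}\label{lem:halve}
If $K\ge2$ is an integer and $\delta\le1/K^2$, then $f(\delta/2)\ge(1-2/K)f(\delta)-2C_0\,\EQ$.
\end{lemma}
\begin{proof}
Let $(c,q)$ attain $f(\delta/2)$ in \eqref{eq:dual}. Draw sets as in Lemma~\ref{lem:round}, price $Y_{i,r}$ at
\[
q(Y_{i,r})/2+v_i(Y_{i,r})/K,
\]
and run the ascending process. The final revenue $R$ is at most $C_0\,\EQ$ by Proposition~\ref{prop:revenue}.

The holder $i$ of a bundle $B$ has $u_i\le c_i+q(B)-p(B)\le c_i+p(B)$. Hence $\sum_iu_i\le\sum_ic_i+R$.

Each consumer could buy any one of her unsold sets, or nothing. The values $v_i(Y_{i,r})$ of the sold sets total at most $KR$. Averaging over $r$ gives
\[
\sum_iu_i\ \ge\ \Big(1-\frac1K\Big)\frac1K\sum_{i,r}v_i(Y_{i,r})-R-\frac1{2K}\sum_{i,r}q(Y_{i,r}).
\]
Combining the two bounds and taking expectations, we get
\[
\sum_ic_i+\frac\delta2q(M)\ \ge\ (1-1/K)^2f(\delta)-2C_0\,\EQ .
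\]
The left side is $f(\delta/2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:copies}]
Apply Lemma~\ref{lem:halve} with $\delta=2^{-t}$ and $K=2^{\lfloor t/2\rfloor}$ for $t=10,11,\dots$. The numbers $2/K$ sum to $1/4$. So for all $t\ge10$,
\[
f(2^{-t})\ \ge\ \tfrac34\cdot2^{-10}\OPT-2tC_0\,\EQ .
\]
Let $G=10^{18}$ and $C_1=3\cdot2^{13}C_0G$. Then $f(2^{-3\ell G})\ge2^{-11}\OPT$. For some $g\in\{0,\dots,G-1\}$, the supplies $\Delta=2^{-3\ell g}$ and $\delta=2^{-3\ell}\Delta$ satisfy $f(\Delta)-f(\delta)\le\OPT/G$.

Let $(c,q)$ attain $f(\Delta)$ in \eqref{eq:dual}. This gives (a), $Z\le\OPT$ and $\delta q(M)\le2^{-3\ell}\OPT$. Also, $Z\ge f(\delta)-\delta q(M)\ge2^{-12}\OPT$.

Draw sets by Lemma~\ref{lem:round} with this $\delta$ and $K=2^{\ell+1}$. Put $z_{i,r}=c_i+q(Y_{i,r})-v_i(Y_{i,r})\ge0$. Then
\[
\E\Big[\frac1K\sum_{i,r}z_{i,r}\Big]\le f(\Delta)-f(\delta)+K\delta\,\OPT\le\frac{2\,\OPT}G,
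\qquad
\E\Big[\sum_{i,r}q(Y_{i,r})\Big]\le2^{1-2\ell}\OPT .
\]
By Markov's inequality, some outcome meets both bounds up to a factor of $3$. Fix it, and let $d_i=\frac2K\sum_rz_{i,r}$. At least half of the sets of consumer $i$ have $z_{i,r}\le d_i$, and we keep $2^\ell$ of them. This gives (b). Finally, $\sum_id_i\le12\,\OPT/G\le10^{-13}Z$ and $3\cdot2^{1-2\ell}\le2^{-\ell}$, which gives (c).
\end{proof}

\section{Budget-Additive Valuations}\label{sec:ba}

\begin{theorem}\label{thm:ba}
In every market with budget-additive valuations, $\OPT=O(\EQ)$.
\end{theorem}

Write $v_i(T)=\min\{b_i,a_i(T)\}$, and say that $T$ \emph{saturates} $i$ if $a_i(T)\ge b_i$. For convenience, add a dummy consumer with $a\equiv0$ and $b=1$, who is never saturated. Anything she receives has price zero, and can be handed to a real consumer at the end.

We may assume $\OPT\ge C_1^2\,\EQ$ and apply Proposition~\ref{prop:copies} with $\ell=C_1$. Price each copy at half of its owner's value. The copies $Y_{1,r},\dots,Y_{n,r}$ form \emph{layer} $r$, whose total price is at least $Z/4$. Partition $M$ into $H_1$ and $H_2$, each containing at least $2^{16}$ whole layers.

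\begin{lemma}\label{lem:saturate}
For $t=1,2$, some layer in $H_t$ has a subfamily $\Omega_t$ of total price at least $Z/8$ with the following property. Let $S_t$ be the set of items of $H_t$ outside $\Omega_t$. Every consumer who is not saturated by $S_t$ values each copy in $\Omega_t$ at most at its price.
\end{lemma}
\begin{proof}
Do the following separately for each layer in $H_t$. Start with $\Omega$ equal to the layer and $S$ equal to the rest of $H_t$. While some consumer $j$ is not saturated by $S$ and values some $Y\in\Omega$ above its price, move $Y$ to $S$ and charge $v_j(Y)$ to $j$. At the end the stated property holds.

Let $D_j$ be the union of the copies charged to $j$ over all layers. Her total charge is at most $a_j(D_j)$. We claim that it is also at most $2b_j$. If she is charged in only one layer, her charges before the last total less than $b_j$, and the last is at most $b_j$. If she is charged in two layers, the complement of neither layer in $H_t$ saturates her. These complements cover $H_t$, so $a_j(D_j)\le a_j(H_t)<2b_j$.

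Her charge is therefore at most $2v_j(D_j)$. The sets $D_j$ are disjoint, so the moved copies have total price at most $2\,\OPT$. Some layer loses at most $2^{-15}\OPT\le Z/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ba}]
Let $X_t$ be the set of consumers not saturated by $S_t$, and let $U_t(T)=\max_{j\in X_t}v_j(T)$. We claim that for some $t$,
\begin{equation}\label{eq:halves}
U_t(H_t)\le U_t(H_{3-t}).
\end{equation}
Assume that $U_1(H_1)\le U_2(H_2)$, and let $j\in X_2$ attain $U_2(H_2)$. If $j\in X_1$, then $t=1$ works. Otherwise $v_j(H_1)=b_j\ge v_j(H_2)$, and $t=2$ works.

Fix such a $t$ and drop it from the notation. Let $H'$ be the other half of $M$, and let $\pi=U(H')$. Run the ascending process for the consumers outside $X$, on the copies in $\Omega$ and on $S$ at price $\pi$. As long as $S$ is unsold, each of these consumers has utility at least $b_i-\pi$. No collection costing at least $\pi$ can give her more.

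\emph{Case 1: $S$ is never sold.} At the end, merge $S$, $H'$ and the unsold copies into one bundle $G$. Sell it at price $U(G)\ge\pi$ to a consumer in $X$ who attains $U(G)$. Consumers outside $X$ do not gain from $G$. Consumers in $X$ have utility zero, by subadditivity and Lemma~\ref{lem:saturate}. This is a CBE.

\emph{Case 2: $S$ is sold.} Immediately after the purchase of $S$, every holder has utility at least $b_i-\pi$. We can therefore add $H'$ at price $\pi$ and resume the process until the state is settled. Then add the unsold copies, for free, to the bundle containing $S$. Consumers outside $X$ are saturated by $S$, so they gain nothing from this. Consumers in $X$ have utility zero, by subadditivity, Lemma~\ref{lem:saturate} and \eqref{eq:halves}. If $H'$ is unsold, sell it to a consumer in $X$ who attains $U(H')$. Again we have a CBE.

In both cases, consider the settled state at the end of the process. Its revenue covers the initial prices of the sold copies. The owner of an unsold copy of positive price values it at twice that price. She is therefore outside $X$, and her utility is at least that price. These owners are distinct, so the welfare is at least $Z/8\ge2^{-15}\OPT$. The final adjustments do not lower it.
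\end{proof}

\section{XOS Valuations}\label{sec:xos}

\begin{theorem}\label{thm:xos}
In every market with XOS valuations, $\OPT=O(\sqrt{\log\mu}\,\log\log\mu)\cdot\EQ$.
\end{theorem}

Let $C$ be a large absolute constant, and set
\[
L=\lceil\log_{1.01}(11\mu)\rceil+1,\qquad \alpha=C\sqrt L\,\log L,\qquad V=\OPT/\alpha .
\]
By \eqref{eq:grand}, we may assume that $\mu$ is large in terms of $C$. Throughout this section we suppose, for a contradiction, that $\EQ<V$. Constants hidden in $O(\cdot)$ do not depend on $C$.

Apply Proposition~\ref{prop:copies} with $\ell=\lfloor\alpha/C_1\rfloor$, and put
\[
w=\frac{Z}{10^4L},\qquad N=\frac Vw,\qquad h=\frac{w}{100N},\qquad \gamma=\frac{h}{100V}=\frac1{10^4N^2}.
\]
Then $10^4L/\alpha\le N\le2^{26}L/\alpha$. In particular $1\le N\le L$ and $h\le w/100$. Moreover,
\begin{equation}\label{eq:room}
\ell\ \ge\ \frac{C^2}{2^{27}C_1}\cdot N\log^2L .
\end{equation}

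\subsection{Choosing the scales}

A \emph{scale} is an integer power of $1.01$. For a scale $y$, let
\[
F(y)=\{i:\ y\le c_i<1.01y,\ \ d_i\le y/10^5\}.
\]
Every member of $F(y)$ values each of her copies at least $0.99y$. The \emph{weight} of $y$ is $y|F(y)|$.

\begin{lemma}\label{lem:scales}
There are scales $y_0<\dots<y_R\le h$ such that, with $k_r=|F(y_r)|$ and $s_r=y_r/1000$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $k_rs_r\ge w$ for every $r$, and $\sum_rk_rs_r\ge V$;
\item at most $k_r/10^4$ consumers have $d_i>s_r/100$;
\item $k_{r+1}\le k_r/10$ and $s_{r+1}\ge2y_r$ for $r<R$;
\item $y_R/y_0\le2^{O(N)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consumers with $d_i>c_i/(2\cdot10^5)$ contribute less than $Z/100$ to $Z$. Every other consumer with $c_i>0$ lies in some $F(y)$ and has nonempty copies, so there are at most $\mu$ such consumers. Among them, those with $c_i<Z/(10\mu)$ contribute at most $Z/10$. Hence the scales in $[Z/(11\mu),Z]$, of which there are at most $L$, have total weight at least $0.8Z$.

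Let $\Lambda=1.01^{1000}>2\cdot10^4$. We discard four kinds of scales, using the fact that the scales up to $t$ sum to at most $101t$.
\begin{itemize}[itemsep=0pt]
\item Scales with $|F(y)|<10^4\,|\{i:d_i>y/10^5\}|$ weigh at most $101\cdot10^9\sum_id_i\le Z/10$ in total.
\item Scales with $|F(y)|<10\,|\{i:c_i\ge\Lambda y\}|$ weigh at most $1010Z/\Lambda\le Z/10$ in total.
\item Scales of weight below $1000w$ weigh at most $1000wL=Z/10$ in total.
\item There are $O(\log L)$ scales in $(h,Z]$, because $Z/h=10^6LN$. Each has weight $O(V)$ by Corollary~\ref{cor:scale}. Their total weight is $O(Z/\sqrt L)\le Z/10$.
\end{itemize}
Weight at least $0.4Z$ remains.

Split the range of scales into $\lfloor Z/(10^7V)\rfloor\ge1$ intervals of nearly equal length, which is $O(N)$. Split each interval into $1000$ classes by the exponent modulo $1000$. In some class, the remaining scales weigh at least $1000V$. Take these scales. Consecutive ones differ by a factor of at least $\Lambda$, and (a)--(d) follow.
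\end{proof}

Note that $k_r\ge1000w/h\ge10^5$. Let
\[
\kappa=\lfloor k_R/10^4\rfloor\qquad\text{and}\qquad I=\{i:c_i\ge s_0\}.
\]
Then $\kappa\le k_r/10^4$ and $F(y_r)\subseteq I$ for every $r$. Since $\kappa\ge w/(20y_R)$ and $|I|\le Z/s_0$, we have $|I|/\kappa\le L\cdot2^{O(N)}$.

\subsection{Choosing the pool}

We now pack copies into disjoint sets called \emph{atoms}, which are never split again. A family of atoms is identified with its set of items when it is valued.

\begin{lemma}\label{lem:pool}
There are a family $\Omega$ of at least $k_0$ atoms and a set $J$ of consumers such that:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item for any $\kappa$ atoms, fewer than $\kappa$ consumers in $I$ have no copy in these atoms;
\item every atom has $q$-value at most $w/(100|\Omega|)$;
\item $v_i(\Omega)\le h$ for all $i\notin J$;
\item $v_i(M)-v_i(M\setminus\Omega)\le h$ for all $i$;
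\item if $X\subseteq\Omega$ has at least $\gamma|\Omega|$ atoms, then $\sum_{i\in J}\big(v_i(\Omega)-v_i(X)\big)\le w/100$.
\end{enumerate}
\end{lemma}
\begin{proof}
We create $A=D|I|$ atoms and then pass to smaller families. Here $D=2^{O(N\log^2L)}$ is an integer that bounds the total shrinkage below.

Put every copy of every consumer in $I$ into an independent, uniformly random atom. By \eqref{eq:room}, for large $C$ we have $2^\ell\ge2(A/\kappa)^2$. Given $\kappa$ atoms and $\kappa$ consumers, the probability that none of their copies lands in these atoms is at most $\exp(-\kappa^22^\ell/A)\le e^{-2A}$. There are at most $4^A$ such choices, so some outcome satisfies (P1).

At least half of the atoms have $q$-value at most $2^{1-\ell}\OPT/A$, which is at most $w/(100A)$ by \eqref{eq:room}. Keep only these. Properties (P1) and (P2) pass to subfamilies.

Next, split the atoms into $\lfloor8C_0V/h\rfloor+1$ parts of nearly equal size. For each threshold $x\in\{h,2h,4h,\dots\}$, take a maximal matching between parts and consumers who value them at least $x$. By Corollary~\ref{cor:scale} it has at most $4C_0V/x$ edges. Hence some part $\Omega'$ is unmatched for every threshold. By maximality, at most $4C_0V/x$ consumers value $\Omega'$ at least $x$. Let $J=\{i:v_i(\Omega')\ge h\}$. All values are below $V$ by \eqref{eq:grand}, and $V/h=100N^2$. Therefore
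\[
|J|=O(L^2)\qquad\text{and}\qquad\sum_{i\in J}v_i(\Omega')=O(V\log L).
\]
Every subfamily of $\Omega'$ satisfies (P3). By subadditivity it also satisfies (P4) for $i\notin J$.

For $i\in J$, let $a_i$ be supporting prices for $M$. Split $\Omega'$ into $\lfloor|J|V/h\rfloor+1$ parts of nearly equal size. Some part $\Omega''$ has $\sum_{i\in J}a_i(\Omega'')\le h$, and all its subfamilies satisfy (P4).

Finally, start from $\Omega=\Omega''$. While some $X$ violates (P5), replace $\Omega$ by $X$. Each replacement lowers $\sum_{i\in J}v_i(\Omega)$ by more than $w/100$, so there are $O(N\log L)$ replacements.

Each split and each replacement shrinks the family by a factor of $L^{O(1)}$. The total factor is $2^{O(N\log^2L)}$, with a constant that does not depend on $A$. This determines $D$, and gives $|\Omega|\ge|I|\ge k_0$.
\end{proof}

\subsection{Runs}

In the initial state $\sigma_0$, nobody is a holder. Every atom of $\Omega$ is a bundle of price $\lambda=w/|\Omega|\le s_0$. The remaining items form one bundle $S_0=M\setminus\Omega$, of price
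\[
\pi=\max\Big\{0,\ \max_i\big(v_i(S_0)-v_i(\Omega)\big)\Big\}.
\]
In this and later states, the bundle containing $S_0$ is the \emph{sink}. The other bundles are \emph{ordinary}.

\begin{definition}
A step from a state with prices $p$ to a complete state with prices $p'$ is \emph{admissible} if:
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item every new bundle $B$ is a union of old bundles, and $p'(B)$ is at least their total price $p(B)$;
\item the ordinary bundles that join the sink have total old price at most $h$;
\item the new ordinary bundles with $p(B)>h$ are demanded in the old state by distinct consumers.
\end{enumerate}
A \emph{run} is a finite sequence of admissible steps starting at $\sigma_0$.
\end{definition}

In a run, an ordinary bundle with $j$ atoms costs at least $\lambda j$, and a sink with $j$ atoms costs at least $\pi+\lambda j$. By (P2) and Proposition~\ref{prop:copies}(a), every collection $T$ of ordinary bundles satisfies
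\begin{equation}\label{eq:cap}
v_i(T)\le c_i+p(T)/100 .
\end{equation}
Comparing a collection with the sink alone and using (P4), we also get:
\begin{equation}\label{eq:sink}
\text{if a consumer demands the sink together with ordinary bundles $T$, then $p(T)\le h$.}
\end{equation}
It follows that raises and purchases applied to a complete state of a run are admissible. By Lemma~\ref{lem:known}(a), the revenue in a run is always below $V$.

The next lemma rules out the large purchase that causes the subadditive lower bound.

\begin{lemma}\label{lem:small}
In every state of a run, the ordinary bundles in any demanded collection cost at most $w$ in total.
\end{lemma}
\begin{proof}
Let the run be $\sigma_0,\sigma_1,\dots$, with prices $p_0,p_1,\dots$. Call an ordinary bundle, or a collection of them, \emph{rich} if it has at least $\gamma|\Omega|$ atoms. Let $P_t$ be the larger of $h$ and the least price of a rich collection in $\sigma_t$, with $P_t=\infty$ if there is none. The sequence $P_t$ is non-decreasing. Also $P_0=h$, since $\gamma w+\lambda\le h$.

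Suppose that $P_t$ is finite. Every consumer could buy a cheapest rich collection. So by (P3) and (P5), there are $e_i\ge0$ with $\sum_ie_i\le w/100$ such that, in $\sigma_t$,
\begin{equation}\label{eq:deficit}
v_i(\Omega)-u_i\le P_t+e_i\qquad\text{for all }i.
\end{equation}
A collection of ordinary bundles demanded by $i$ therefore costs at most $P_t+e_i$. In view of \eqref{eq:sink}, it suffices to prove that $P_t\le w/50$ for all $t$. By (S3), we also have
\begin{equation}\label{eq:excess}
\sum_{B\text{ ordinary in }\sigma_{t+1}}\max\{0,\ p_t(B)-P_t\}\ \le\ w/100 .
\end{equation}

\emph{When $P$ first exceeds $h$, there are many rich bundles.}
Suppose that $P_t=h<P_{t+1}$. If $t\ge1$, let $i$ hold the sink in $\sigma_t$. By (P4) and \eqref{eq:deficit}, its price is at most
\[
v_i(M)-u_i\ \le\ h+v_i(S_0)-v_i(\Omega)+P_t+e_i\ \le\ \pi+2h+w/100 .
\]
This bound also holds for $t=0$. By (S2), the sink of $\sigma_{t+1}$ contains at most a fraction $(3h+w/100)/w\le0.04$ of the atoms.

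Pack the non-rich ordinary bundles of $\sigma_{t+1}$ greedily into rich collections of fewer than $2\gamma|\Omega|$ atoms each, leaving fewer than $\gamma|\Omega|$ atoms over. Each collection costs more than $h$, so there are at most $V/h$ of them. Thus these bundles contain at most a fraction $2\gamma V/h+\gamma\le0.03$ of the atoms.

The rich bundles of $\sigma_{t+1}$ contain the other atoms, so their total $p_t$-price is at least $0.93w$. By \eqref{eq:excess}, there are at least $0.92w/h$ of them.

\emph{Few rich bundles are lost afterwards.}
Let $x=1.5^gh$ for an integer $g\ge0$, and suppose that $x<P_t\le1.5x$ for all $t\in[t',t'']$. Every rich bundle of $\sigma_{t'}$ costs more than $x\ge h$, so by (S2) it never joins the sink. If a bundle $B$ of $\sigma_{t''+1}$ contains $j\ge2$ of them, then
\[
p_{t''}(B)-P_{t''}\ \ge\ (j-1.5)x\ \ge\ (j-1)x/2 .
\]
By \eqref{eq:excess}, the number of rich bundles falls by at most $0.02w/x$ from $\sigma_{t'}$ to $\sigma_{t''+1}$. Summed over $g$, the loss is at most $0.06w/h$.

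By induction on $t$, every state with $P_t>h$ has at least $w/(2h)$ rich bundles. The cheapest of them costs at most $2hV/w=w/50$, as required.
\end{proof}

We also need the fact that a few cheap bundles keep almost all prices low.

\begin{lemma}\label{lem:front}
Let $z\ge s_r$. Suppose that a complete state of a run has at least $\kappa$ ordinary bundles of price at most $z$. Then all but at most $\kappa$ consumers in $I$ have $u_i\ge c_i-d_i-z$, and at most $k_r/5000$ ordinary bundles cost more than $1.03z$.
\end{lemma}
\begin{proof}
The first claim follows from (P1), applied to one atom from each of $\kappa$ such bundles.

By \eqref{eq:cap}, the holder $i$ of an ordinary bundle $B$ satisfies $0.99\,p(B)\le c_i-u_i$. If $i\notin I$, the right side is at most $s_0\le z$. If $i$ satisfies the first claim and $d_i\le s_r/100$, it is at most $1.01z$. In both cases $p(B)\le1.03z$. By Lemma~\ref{lem:scales}(b), there are at most $\kappa+k_r/10^4\le k_r/5000$ other holders.
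\end{proof}

\subsection{Regrouping}

When the cheap bundles have a small total price, we can merge them into groups and sell these at much higher prices. We give each group two willing buyers, so that it stays sold if one of them leaves for the sink.

\begin{lemma}\label{lem:regroup}
Write $y=y_r$, $s=s_r$ and $k=k_r$. Suppose that in the last state of a run, which may be $\sigma_0$:
\begin{itemize}[itemsep=0pt]
\item at least $k$ ordinary bundles cost at most $2s$, and all such bundles together cost at most $10ks$;
\item at most $k/5000$ ordinary bundles cost more than $2s$.
\end{itemize}
Then some admissible step increases the total price by at least $ks$ and leaves at least $k/10$ ordinary bundles of price at most $2y$.
\end{lemma}
\begin{proof}
Call an ordinary bundle \emph{cheap} if it costs at most $0.6y$, and \emph{expensive} otherwise. In $\sigma_0$ all ordinary bundles are cheap, so expensive bundles always have holders. The cheap bundles cost at most $10ks+0.6y\cdot k/5000\le0.011ky$ in total.

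Let $i_0$ be the holder of the sink. In $\sigma_0$, let $i_0$ be a consumer maximizing $v_i(S_0)-v_i(\Omega)$. The \emph{candidates} are the members of $F(y)$ other than $i_0$ and the holders of expensive bundles. There are at least $0.9k$ candidates.

\medskip\noindent\emph{Step 1: forming groups.}
An \emph{arrangement} consists of disjoint groups of cheap bundles, each of total price at most $0.7y$, and an assignment of distinct candidates. Exactly two candidates are assigned to each group, and at most two to each expensive bundle. A candidate $i$ scores $v_i(G)-0.9y$ on a group $G$, and $v_i(B)-p(B)$ on an expensive bundle $B$. The \emph{score} of the arrangement is the sum of these terms. The arrangement is \emph{full} if its groups contain all cheap bundles.

By \eqref{eq:cap}, a candidate values a group at most $1.02y$. So a group contributes at most $0.24y$ to the score. Similarly, an expensive bundle contributes at most $y$. An arrangement of score at least $0.04ky$ therefore has at least $k/7$ groups.

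Such an arrangement can be made full without lowering its score. Add the missing cheap bundles one at a time, each to a group of least price. That price is at most $0.011ky/(k/7)<0.1y$, so the limit of $0.7y$ is respected.

An arrangement of this score exists. Greedily match candidates to distinct bundles of price at most $2s$ that contain one of their copies. By (P1), we can continue while $\kappa$ candidates and $\kappa$ such bundles remain, so we get at least $0.8k$ pairs. Combining pairs two at a time gives at least $k/4$ groups, each scoring at least $0.18y$.

Hence some arrangement of maximum score is full and has $g\ge k/7$ groups. Fix it.

\medskip\noindent\emph{Step 2: pricing the groups.}
Consider an assignment market in which each candidate may receive one unit. There are two units of each group, with reserve price $0.78y$, and two units of each expensive bundle $B$, with reserve price $p(B)$. The surplus of an assignment is the sum of value minus reserve over the assigned units.

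The surplus of our assignment is its score plus $0.24yg$. Take any other assignment, and turn it into an arrangement by discarding the groups with fewer than two candidates. A discarded group contributed at most $1.02y-0.78y=0.24y$ to the surplus. So that assignment has surplus at most the score of an arrangement plus $0.24yg$. Thus our assignment maximizes surplus.

By duality for assignment markets \citep{SS71}, there are unit prices with the following properties. They are at least the reserves, and equal the reserves on unassigned units. Every assigned candidate weakly prefers her unit to every other unit and to nothing. In particular, identical units have equal prices.

Merge each group into one bundle, and use these prices for the ordinary bundles. Each group now costs between $0.78y$ and $1.02y$. This exceeds its old price, so \eqref{eq:cap} still holds. Any collection of two or more ordinary bundles costs more than $1.2y$, and by \eqref{eq:cap} gives a candidate negative utility. So every assigned candidate's bundle is optimal for her among all collections of ordinary bundles.

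\medskip\noindent\emph{Step 3: selling the sink.}
Let $S$ be the sink. For $i_0$ and for each assigned candidate, put
\[
\pi_i=\max_T\big(v_i(S\cup T)-p'(T)\big)-\max_T\big(v_i(T)-p'(T)\big),
\]
where $T$ ranges over collections of ordinary bundles and $p'$ denotes the new prices. We have $\pi_{i_0}\ge p(S)$. In $\sigma_0$ this follows from the definition of $\pi$. Otherwise it holds because $i_0$ demanded $S$, and ordinary collections have only become fewer and more expensive.

Let $j$ maximize $\pi_j$, and price the sink at $\pi_j$. Then $j$ demands a collection containing $S$, while every assigned candidate demands her own bundle. Merge that collection and give it to $j$. Give every remaining bundle that has two candidates to one of them other than $j$. An expensive bundle with fewer than two candidates has its old price, so it can stay with its old holder. The resulting state is complete.

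Property (S1) is clear, and (S2) follows from \eqref{eq:sink}. Property (S3) holds because each group had old price at most $0.7y\le h$, and the expensive bundles had distinct holders.

At most $h/(0.78y)\le k/10^4$ groups join the sink, so at least $k/10$ remain. The total price increases by at least $0.78y\cdot k/7-0.011ky\ge ks$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:xos}}

We build a run in rounds $r=0,\dots,R$. Round $r$ will increase the revenue by at least $k_rs_r$, and end in a complete state with at least $k_r/10$ ordinary bundles of price at most $2y_r$. After round $R$ the revenue is then at least $\sum_rk_rs_r\ge V$, which contradicts Lemma~\ref{lem:known}(a).

Round $0$ is one application of Lemma~\ref{lem:regroup} to $\sigma_0$. Its hypotheses hold because there are at least $k_0$ atoms, each costs at most $s_0$, and together they cost $w\le k_0s_0$.

Let $r\ge1$, and write $y,s,k$ for $y_r,s_r,k_r$. By Lemma~\ref{lem:scales}(c), the round starts with at least $k$ ordinary bundles of price at most $s$. Run the ascending process with $\eta=s/100$, and track
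\[
\Phi=\sum_{B\text{ ordinary}}\min\{p(B),2s\}.
\]
Stop at the first state $\tau$ in which one of the following holds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item fewer than $\kappa$ ordinary bundles cost at most $1.5s$;
\item $\Phi\le10ks$;
\item the state is settled.
\end{enumerate}
A raise does not lower $\Phi$. By Lemma~\ref{lem:small}, a purchase lowers it by at most $w\le ks$. So unless $\tau$ is the first state of the round, it has $\Phi\ge9ks$, and hence at least $4.5k$ ordinary bundles.

\medskip\noindent\emph{Case 1: (i) holds.}
We show that many prices have risen. Let $\tau'$ be the first state of the round with fewer than $\kappa$ ordinary bundles of price at most $s$. It occurs no later than $\tau$, and it is not the first state of the round.

Apply Lemma~\ref{lem:front} to the state before $\tau'$ with $z=s$, and to the state before $\tau$ with $z=1.5s$. One step either creates a single new bundle or raises prices by at most $s/100$. Thus at most $k/5000+1$ ordinary bundles cost more than $1.04s$ in $\tau'$, and at most $k/5000+1$ cost more than $1.6s$ in $\tau$.

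Consider the ordinary bundles of $\tau$ with price in $(1.5s,1.6s]$. Fewer than $\kappa$ of them contain a bundle that cost at most $s$ in $\tau'$. Each of the others is a single bundle of $\tau'$, since two constituents would together cost more than $2s$. Hence at least
\[
4.5k-2\kappa-2(k/5000+1)\ \ge\ 4k
\]
bundles have risen from at most $1.04s$ to a price in $(1.5s,1.6s]$. By (S1), the revenue has grown by at least $ks$. These bundles cost at most $2y$, so we end the round at $\tau$.

\medskip\noindent\emph{Case 2: (ii) holds and (i) does not.}
By Lemma~\ref{lem:front}, at most $k/5000$ ordinary bundles cost more than $2s$. At least $k$ cost at most $2s$, whether or not $\tau$ is the first state of the round. Their total price is at most $\Phi\le10ks$. We apply Lemma~\ref{lem:regroup} and end the round.

\medskip\noindent\emph{Case 3: only (iii) holds.}
Then $\tau$ is a CBE, with revenue at least $\sum_{j<r}k_js_j$. Apply Lemma~\ref{lem:front} with $z=1.5s$. For every $j\ge r$, at least $k_j-\kappa\ge k_j/2$ members of $F(y_j)$ have utility at least $0.99y_j-1.5s\ge y_j/2$. The sets $F(y_j)$ are disjoint. So the welfare of $\tau$ is at least
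\[
\sum_{j<r}k_js_j+\sum_{j\ge r}\frac{k_jy_j}4\ \ge\ \sum_jk_js_j\ \ge\ V .
\]
Since $\EQ<V$, this case cannot occur.

\medskip
Every round can therefore be completed, which gives the contradiction. Hence $\EQ\ge\OPT/\alpha$, where $\alpha=O(\sqrt{\log\mu}\,\log\log\mu)$. \qed

\appendix
\section{Missing Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ascend}]
We proceed in phases. The states reachable from the current one by a single $\eta$-raise form a nonempty finite union of compact sets. Move to one with the largest revenue and, subject to that, the most holders of positive utility. If it is settled, we are done. If the revenue increased by $\eta$, start a new phase.

Otherwise, let $j$ be a non-holder with $u_j>0$. Let $Q$ be the smallest set of consumers that contains $j$ and has the following property: if a member of $Q$ demands a single held bundle, then its holder is in $Q$. By shifting bundles along a path from $j$, we can make any member of $Q$ a non-holder in place of $j$. This changes neither the prices nor the set of held bundles. By our tie-breaking rule, all members of $Q$ therefore have positive utility.

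Suppose that every collection demanded by a member of $Q$ is a single held bundle. Raise the prices of all bundles held by members of $Q$ by the same small amount. All holders still demand their bundles, which contradicts the choice of the state. Hence some member of $Q$ demands either a bundle with no holder or at least two bundles. Shift so that she is a non-holder, and let her purchase. This ends the phase.

Each such purchase lowers the number of bundles plus the number of bundles without holders. Every other phase, except the last, adds $\eta$ to the revenue, which is at most $\sum_iv_i(M)$. So there are finitely many phases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
Suppose that $\EQ<kx/10^4$. Call the holders \emph{owners}, and let $Y_i$ be the bundle of owner $i$. Say that $i$ \emph{likes} $Y_j$ if $v_i(Y_j)>x/10$. Every owner likes her own bundle.

If at least $k/10$ bundles are each liked by at least $k/10$ owners, Lemma~\ref{lem:known}(b) gives $\EQ\ge kx/100$, a contradiction. So there are at most $k^2/5$ pairs $(i,j)$ in which $i$ likes $Y_j$. Some owner $a$ appears in at most $2k/5$ of these pairs. Let $Q$ be the set of owners $i$ such that $i$ does not like $Y_a$ and $a$ does not like $Y_i$. Then $a\notin Q$ and $k':=|Q|\ge k/2$.

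Price the bundles $Y_i$ $(i\in Q)$ at $x/10$, with no holders. Run the ascending process for the consumers in $Q$, using the valuations $\max\{0,\ v_i-0.8x\}$. Prices are positive, so the holder $i$ of a bundle $B$ always satisfies
\begin{equation}\label{eq:outside}
v_i(B)-p(B)\ge0.8x\qquad\text{and}\qquad v_i(B)-p(B)\ge v_i(T)-p(T)\quad\text{for all }T.
\end{equation}
In particular, these are also states for the true valuations.

At the end, the owner of every unsold bundle is a holder, so at least $k'/2$ bundles are sold. One purchase sells at most $10\,\EQ/x\le k'/12$ of them, by \eqref{eq:grand}. We can therefore stop when between $k'/4$ and $k'/3$ of the original bundles are sold. The revenue is then at least $2R$, where $R=k'x/80$.

Suppose that the held bundles of price at most $x/2$ have total price at least $R$, and keep only these. By subadditivity, $a$ has utility zero. She values $Y_a$ at least $x$, while every holder values it at most $x/10$. Lemma~\ref{lem:absorb} gives $\EQ\ge R$.

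Otherwise, let $H$ be the set of holders who pay more than $x/2$. They pay at least $R$ in total, and $|H|\le k'/3$. Take the unsold bundles whose owners are not in $H$, with their original prices and owners. They form a fully held state with revenue at least $k'x/3\ge R$ and prices at most $1.1x$.

In this state, every nonempty collection costs at least $0.9x$ more than it does in the process. So by \eqref{eq:outside}, a consumer $i\in H$ who holds $B$ in the process has utility at most $v_i(B)-p(B)-0.8x$ in this state. Lemma~\ref{lem:tiers} applies with these sets $B$, since $t_i\ge p(B)+0.8x\ge1.3x\ge1.1\cdot1.1x$. It gives $\EQ\ge R/44$.

In both cases $\EQ\ge kx/7040$, a contradiction.
\end{proof}

\end{document}
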